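\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lb}{\textup{L}}
\newcommand{\V}{\textup{V}}
\newcommand{\dd}{\,\textup{d}}
\newcommand{\Cr}{C_{\textup{restr}}}

\begin{document}

\title[Maximal and variational Fourier restriction by a change of time]{A change of time gives maximal and variational Fourier restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a one-page proof of Kova\v{c}'s theorem that an $\textup{L}^p\to\textup{L}^q$ Fourier restriction estimate with $p<q$ implies its maximal and variational versions. An explicit change of the dilation parameter turns the averages of the Fourier transform into a H\"older curve in $\textup{L}^q$. Expanding the new parameter in binary then reduces the theorem to a geometric series.
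\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $S\subseteq\R^d$ be a Borel set and let $\sigma$ be a measure on its Borel subsets. A Fourier restriction estimate is an inequality
\begin{equation}\label{eq:restr}
\big\|\widehat{f}\,\big\|_{\Lb^q(S,\sigma)} \leq \Cr \|f\|_{\Lb^p(\R^d)}
\end{equation}
valid for all Schwartz functions $f$. The model case is the Tomas--Stein theorem, in which $S$ is the unit sphere, $p\leq 2(d+1)/(d+3)$, and $q=2$; see \cite{S93}.

Such an inequality defines $\widehat{f}|_S$ for $f\in\Lb^p(\R^d)$ only as a limit in norm. M\"uller, Ricci, and Wright \cite{MRW19} asked whether it can also be recovered pointwise, from averages of $\widehat{f}$ at shrinking scales. Given a complex Borel measure $\mu$ on $\R^d$, put $\mu_t(E):=\mu(t^{-1}E)$ for $t>0$. The task is then to control $\widehat{f}\ast\mu_t$ on $S$ for all $t$ simultaneously. This was done for planar curves in \cite{MRW19} and for spheres, in a range of exponents, by Vitturi \cite{V17}. Kova\v{c} and Oliveira e Silva \cite{KOS21} obtained variational estimates on $\mathbb{S}^2$. Kova\v{c} \cite{K19} then showed that no geometric information beyond \eqref{eq:restr} is needed when $p<q$.

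The purpose of this note is to give a simpler proof of the two theorems of \cite{K19}. We state them with explicit constants, writing
\[ B_{p,r} := \frac{2}{2^{1/p-1/r}-1} \qquad\text{for } 1\leq p<r<\infty. \]

\begin{theorem}\label{thm:max}
Suppose that \eqref{eq:restr} holds for some $p\in[1,2]$ and $q\in(p,\infty)$. Let $\mu$ be a complex Borel measure on $\R^d$ such that $\widehat{\mu}$ is of class $\textup{C}^1$ and
\begin{equation}\label{eq:decay}
|\nabla\widehat{\mu}(x)| \leq D(1+|x|)^{-1-\eta} \qquad\text{for all } x\in\R^d,
\end{equation}
where $D\geq0$ and $\eta>0$. Then every Schwartz function $f$ satisfies
\begin{equation}\label{eq:max}
\Big\| \sup_{t>0} \big|\widehat{f}\ast\mu_t\big| \Big\|_{\Lb^q(S,\sigma)}
\leq \Big( B_{p,q}\frac{D}{\eta} + |\mu(\{0\})| \Big) \Cr \|f\|_{\Lb^p(\R^d)}.
\end{equation}
\end{theorem}

\begin{remark}
The term $|\mu(\{0\})|$ does not appear in the statement of \cite[Theorem~1]{K19}, but it cannot be omitted. The Dirac measure $\mu=\delta_0$ satisfies \eqref{eq:decay} with $D=0$, and yet $\widehat{f}\ast\mu_t=\widehat{f}$. The last step of the proof in \cite{K19} in fact produces the term $\|\widehat{\mu}\|_{\Lb^\infty}$, which is at least $|\mu(\{0\})|$. If $\mu$ has no atom at the origin, as in all the examples considered there, then \eqref{eq:max} is the estimate exactly as stated in \cite{K19}.
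\end{remark}

The maximal estimate will be deduced from the variational one.

\begin{theorem}\label{thm:var}
In the setting of Theorem~\ref{thm:max}, take $\varrho\in(p,\infty)$ and put $r:=\min\{\varrho,q\}$. Then every Schwartz function $f$ satisfies
\begin{equation}\label{eq:var}
\bigg\| \sup_{\substack{m\in\mathbb{N}\\ 0<t_0<\cdots<t_m}} \Big( \sum_{j=1}^{m} \big| \widehat{f}\ast\mu_{t_j} - \widehat{f}\ast\mu_{t_{j-1}} \big|^{\varrho} \Big)^{1/\varrho} \bigg\|_{\Lb^q(S,\sigma)}
\leq B_{p,r}\frac{D}{\eta}\,\Cr \|f\|_{\Lb^p(\R^d)}.
\end{equation}
\end{theorem}

Condition \eqref{eq:decay} allows Schwartz densities, averages over balls when $d\geq2$, and averages over spheres when $d\geq4$; see \cite{K19}. Our argument also tolerates slower decay of the gradient.

\begin{corollary}\label{cor:slow}
Replace \eqref{eq:decay} by the assumption that
\[ |\widehat{\mu}(x)|+|\nabla\widehat{\mu}(x)| \leq D(1+|x|)^{-\alpha} \qquad\text{for all } x\in\R^d \]
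with some $\alpha>1/p$. Then \eqref{eq:max} and \eqref{eq:var} hold with $2^{1+\alpha}(\alpha p-1)^{-1/p}D$ in place of $D/\eta$. In particular, they hold for averages over spheres in $\R^3$ whenever $p>1$.
\end{corollary}

For $S=\mathbb{S}^2$, $p\leq4/3$, and $q=2$, the maximal estimate for these spherical averages is due to Ramos \cite{R22}, who proved it in a stronger form, with $|\widehat{f}|$ in place of $\widehat{f}$.

We now describe the proof and compare it with earlier ones. The argument in \cite{K19} splits $\mu$ by a continuous Littlewood--Paley decomposition and separates long variations from short ones. It treats the long variations by two inductions of Christ--Kiselev type and the short ones by a square function. The shortest alternative known to us comes from Bulj and Kova\v{c} \cite{BK24}. To prove a multi-parameter maximal estimate, under a different hypothesis, they write the multiplier as a superposition of sharp cutoffs and apply a Christ--Kiselev lemma to the cutoffs. That method can be adapted to Theorem~\ref{thm:var}. One then needs both the superposition and the variational Christ--Kiselev lemma of Oberlin, Seeger, Tao, Thiele, and Wright \cite[Appendix~B]{OSTTW12} (see also Dabhi \cite{D25}), and the main work lies in that lemma.

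Here neither $\mu$ nor $f$ is decomposed, and no maximal or variational inequality is quoted. For $\|f\|_{\Lb^p(\R^d)}=1$ we replace the parameter $t$ with
\[ \tau(t) = 1-\int_{\R^d} \frac{|f(x)|^p}{(1+t|x|)^{\eta}} \dd x. \]
One application of \eqref{eq:restr} shows that $\widehat{f}\ast\mu_t$ is a $1/p$-H\"older function of $\tau(t)$ with values in $\Lb^q(S,\sigma)$. The variation of any such curve is estimated in a few lines.

Both steps have clear predecessors. Measuring time by the $\Lb^p$ mass of $f$ is the idea of Christ and Kiselev \cite{CK01}, and $\tau$ is a smooth substitute for their mass function of a filtration. Related maximal inequalities for partial sums are classical in probability; see M\'oricz \cite{M76}. Integrating $\nabla\widehat{\mu}$ along rays is a step in \cite{K19,KOS21}. Lemma~\ref{lm:holder} below is a known variational form of Kolmogorov's continuity criterion (compare Friz and Victoir \cite{FV06}). The pointwise bound in its proof is a version of an inequality of Lewko and Lewko \cite{LL12} and of Mirek and Trojan \cite{MT16}; see \cite[Lemma~2.5]{MSZ20}. Our contribution is the observation that, with the time $\tau$, this criterion applies directly to the averages $\widehat{f}\ast\mu_t$.

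\section{Notation}

We use the conventions
\[ \widehat{f}(\xi) := \int_{\R^d} f(x)e^{-2\pi i x\cdot\xi}\dd x, \qquad
\widehat{\mu}(x) := \int_{\R^d} e^{-2\pi i x\cdot y}\dd\mu(y), \]
and we abbreviate the norms of $\Lb^p(\R^d)$ and $\Lb^q(S,\sigma)$ by $\|\cdot\|_p$ and $\|\cdot\|_q$. For a Schwartz function $f$ and $t\geq0$ put
\begin{equation}\label{eq:F}
F_t(\xi) := \int_{\R^d} \widehat{f}(\xi-ty)\dd\mu(y) = \int_{\R^d} f(x)\,\widehat{\mu}(-tx)\,e^{-2\pi i x\cdot\xi}\dd x.
\end{equation}
The two integrals agree by Fubini's theorem. They are continuous in $(t,\xi)$, and $F_t=\widehat{f}\ast\mu_t$ for $t>0$.

Estimate \eqref{eq:restr} remains true for every $g\in\Lb^1(\R^d)\cap\Lb^p(\R^d)$. To see this, approximate $g$ in both norms by Schwartz functions and apply Fatou's lemma to their Fourier transforms, which converge uniformly.

For $r\in[1,\infty)$ and a family $G=(G_u)_{u\in I}$ of functions on $S$ indexed by an interval $I$, we define pointwise on $S$
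\[ \V^r G := \sup_{\substack{m\in\mathbb{N},\ u_0,\ldots,u_m\in I\\ u_0<\cdots<u_m}} \Big( \sum_{j=1}^{m} |G_{u_j}-G_{u_{j-1}}|^r \Big)^{1/r}. \]
This quantity is nonincreasing in $r$, and an increasing bijective change of the parameter does not affect it. If each $G_u$ is measurable and $u\mapsto G_u(\xi)$ is continuous for each $\xi$, then rational $u_j$ suffice, so $\V^rG$ is measurable.

\section{Variations of H\"older curves}

\begin{lemma}\label{lm:holder}
Let $1\leq p<r\leq q<\infty$. Let $(G_u)_{u\in[0,1)}$ be measurable functions on $S$ such that $u\mapsto G_u(\xi)$ is continuous for each $\xi\in S$ and
\[ \|G_v-G_u\|_q \leq A\,(v-u)^{1/p} \qquad\text{for } 0\leq u<v<1. \]
Then $\|\V^rG\|_q\leq B_{p,r}A$.
\end{lemma}

\begin{proof}
Let $[u]_n:=2^{-n}\lfloor 2^nu\rfloor$ be $u$ truncated to $n$ binary digits. By continuity,
\[ G_u = G_0+\sum_{n=1}^{\infty} H^{n}_u, \qquad\text{where } H^{n}_u := G_{[u]_n}-G_{[u]_{n-1}}. \]
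As a function of $u$, the term $H^n_u$ is constant on each interval $[k2^{-n},(k+1)2^{-n})$ with $0\leq k<2^n$. Call its value there $c_{n,k}$. Since $0\leq[u]_n-[u]_{n-1}\leq2^{-n}$, we have $\|c_{n,k}\|_q\leq A2^{-n/p}$.

In computing $\V^rH^n$ it is enough to take at most one point $u_j$ from each of these intervals, because further points only add zero increments. The triangle inequality in $\ell^r$ therefore gives
\[ \V^rG \leq \sum_{n=1}^{\infty}\V^rH^n \leq 2\sum_{n=1}^{\infty}\Big(\sum_{k=0}^{2^n-1}|c_{n,k}|^r\Big)^{1/r}. \]
Now use the triangle inequality in $\Lb^q$ for the outer sum and in $\Lb^{q/r}$ for the inner one:
\[ \|\V^rG\|_q \leq 2\sum_{n=1}^{\infty}\Big(\sum_{k=0}^{2^n-1}\|c_{n,k}\|_q^r\Big)^{1/r}
\leq 2A\sum_{n=1}^{\infty}2^{n/r-n/p} = B_{p,r}A. \qedhere \]
\end{proof}

\section{The change of time}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Normalize $\|f\|_p=1$, and put $K:=D/\eta$ and $w_t(x):=(1+t|x|)^{-\eta}$. For $0\leq a<b$, integrating \eqref{eq:decay} along a ray gives
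\[ |\widehat{\mu}(-bx)-\widehat{\mu}(-ax)| \leq D\int_{a|x|}^{b|x|}\frac{\textup{d}s}{(1+s)^{1+\eta}} = K\big(w_a(x)-w_b(x)\big). \]
The difference $w_a(x)-w_b(x)$ lies in $[0,1]$, so it dominates its own $p$-th power. Hence
\begin{equation}\label{eq:key}
|\widehat{\mu}(-bx)-\widehat{\mu}(-ax)|^p \leq K^p\big(w_a(x)-w_b(x)\big).
\end{equation}

Define
\[ \tau(t) := 1-\int_{\R^d}|f(x)|^p\,w_t(x)\dd x. \]
For $x\neq0$ the function $t\mapsto w_t(x)$ decreases continuously and strictly from $1$ to $0$. By dominated convergence, $\tau$ is thus an increasing homeomorphism from $[0,\infty)$ onto $[0,1)$. Formula \eqref{eq:F}, the restriction estimate \eqref{eq:restr}, and \eqref{eq:key} yield
\[ \|F_b-F_a\|_q^p \leq \Cr^p\int_{\R^d}|f(x)|^p\,|\widehat{\mu}(-bx)-\widehat{\mu}(-ax)|^p\dd x
\leq (\Cr K)^p\big(\tau(b)-\tau(a)\big). \]
So Lemma~\ref{lm:holder} applies to $G_u:=F_{\tau^{-1}(u)}$, with $A=\Cr K$ and $r=\min\{\varrho,q\}$. We conclude that
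\[ \|\V^\varrho F\|_q \leq \|\V^rF\|_q = \|\V^rG\|_q \leq B_{p,r}\Cr K, \]
which gives \eqref{eq:var}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Since $\widehat{f}$ is bounded and vanishes at infinity, the first integral in \eqref{eq:F} shows that $F_s\to\mu(\{0\})\widehat{f}$ pointwise as $s\to\infty$. Letting $s\to\infty$ in $|F_t|\leq|F_t-F_s|+|F_s|$ we get
\[ \sup_{t>0}|F_t| \leq \V^qF+|\mu(\{0\})|\,\big|\widehat{f}\,\big|. \]
Take $\Lb^q(S,\sigma)$-norms, and apply Theorem~\ref{thm:var} with $\varrho=q$ to the first term and \eqref{eq:restr} to the second.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slow}]
The two proofs above use \eqref{eq:decay} only through \eqref{eq:key}. It therefore suffices to verify \eqref{eq:key} with $\eta:=\alpha p-1$ and $K:=2^{1+\alpha}\eta^{-1/p}D$. Put $h:=\min\{1,(b-a)|x|\}$. The bound on $\nabla\widehat{\mu}$ when $h<1$, and the bound on $\widehat{\mu}$ when $h=1$, give
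\[ |\widehat{\mu}(-bx)-\widehat{\mu}(-ax)| \leq 2Dh\,(1+a|x|)^{-\alpha}. \]
Since $h^p\leq h\leq1$ and $a|x|+h\leq b|x|$, the $p$-th power of the right-hand side is at most
\[ (2D)^p\,2^{\alpha p}\int_{a|x|}^{a|x|+h}\frac{\textup{d}s}{(1+s)^{1+\eta}} \leq K^p\big(w_a(x)-w_b(x)\big). \]
Finally, the normalized surface measure on $\mathbb{S}^2$ has Fourier transform $\sin(2\pi|x|)/(2\pi|x|)$, so it satisfies the assumption with $\alpha=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK24} A. Bulj, V. Kova\v{c}, \emph{Multi-parameter maximal Fourier restriction}, J. Fourier Anal. Appl. \textbf{30} (2024), no.~3; arXiv:2208.08111.

\bibitem{CK01} M. Christ, A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{D25} H. Dabhi, \emph{Multiparameter extensions of the Christ--Kiselev maximal theorem: strong variational bounds}, arXiv:2503.22844.

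\bibitem{FV06} P. Friz, N. Victoir, \emph{A variation embedding theorem and applications}, J. Funct. Anal. \textbf{239} (2006), 631--637.

\bibitem{K19} V. Kova\v{c}, \emph{Fourier restriction implies maximal and variational Fourier restriction}, J. Funct. Anal. \textbf{277} (2019), 3355--3372. We refer to the version at arXiv:1811.05462.

\bibitem{KOS21} V. Kova\v{c}, D. Oliveira e Silva, \emph{A variational restriction theorem}, Arch. Math. \textbf{117} (2021), 65--78.

\bibitem{LL12} A. Lewko, M. Lewko, \emph{Estimates for the square variation of partial sums of Fourier series and their rearrangements}, J. Funct. Anal. \textbf{262} (2012), 2561--2607.

\bibitem{MSZ20} M. Mirek, E. M. Stein, P. Zorin-Kranich, \emph{A bootstrapping approach to jump inequalities and their applications}, Anal. PDE \textbf{13} (2020), 527--558; arXiv:1808.09048.

\bibitem{MT16} M. Mirek, B. Trojan, \emph{Discrete maximal functions in higher dimensions and applications to ergodic theory}, Amer. J. Math. \textbf{138} (2016), 1495--1532.

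\bibitem{M76} F. M\'oricz, \emph{Moment inequalities and the strong laws of large numbers}, Z. Wahrsch. Verw. Gebiete \textbf{35} (1976), 299--314.

\bibitem{MRW19} D. M\"uller, F. Ricci, J. Wright, \emph{A maximal restriction theorem and Lebesgue points of functions in $\mathcal{F}(L^p)$}, Rev. Mat. Iberoam. \textbf{35} (2019), 693--702.

\bibitem{OSTTW12} R. Oberlin, A. Seeger, T. Tao, C. Thiele, J. Wright, \emph{A variation norm Carleson theorem}, J. Eur. Math. Soc. \textbf{14} (2012), 421--464.

\bibitem{R22} J. P. G. Ramos, \emph{Low-dimensional maximal restriction principles for the Fourier transform}, arXiv:1904.10858.

\bibitem{S93} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{V17} M. Vitturi, \emph{A note on maximal Fourier restriction for spheres in all dimensions}, arXiv:1703.09495.

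\end{thebibliography}

\end{document}
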